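\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Int}{Int}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\z}{\zeta}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Cup-one products and a chain rule]
{Cup-one products, binomial operations, and a chain rule for
integer polynomials}
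\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 16E45; Secondary 13F20, 55S05}
\keywords{Differential graded algebras, cup-one products, binomial rings,
integer-valued polynomials}

\begin{abstract}
Porter and Suciu computed the differentials of the binomial operations
on $1$-cocycles in a binomial cup-one differential graded algebra, and
used the answer to construct the free algebras of this kind. We give
short proofs of these results, over the integers and over prime fields
at the same time. The formula for the differential follows from
Vandermonde's identity and a chain rule for polynomials with integer
coefficients. The argument needs no recursion on the binomial
operations and no auxiliary complex. It also shows exactly how far the
formula can fail when there is torsion in degree two.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

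\section{Introduction}

\subsection{Cochains and binomial operations}
The integral $1$-cochains on a space are integer-valued functions on its
edges. They can therefore be multiplied pointwise, which gives
Steenrod's cup-one product \cite{Steenrod}, and they can be substituted
into the polynomials $\z_k(x)=\binom{x}{k}$. Building on the identities
of Steenrod and of Hirsch \cite{Hirsch}, Porter and Suciu \cite{PS1}
axiomatized this structure under the name \emph{binomial $\cup_1$-dga}.
These algebras underlie their restricted Massey products, as well as
their later theory of $1$-minimal models over $\Z$ and over
$\Z_p=\Z/p\Z$, see \cite{PS2,PS3}.

\subsection{The differential formula and the free algebra}
The central computation of \cite{PS1} concerns a tuple
$\ba=(a_1,\dots,a_n)$ of $1$-cocycles in such an algebra $A$. For
$I=(i_1,\dots,i_n)$, put
$\z_I(\ba)=\z_{i_1}(a_1)\cup_1\cdots\cup_1\z_{i_n}(a_n)$.
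Theorems 6.13 and 8.9 of that paper assert that
\begin{equation}
\label{eq:main}
d\z_I(\ba)=-\sum_{\substack{J+K=I\\ J,K\ne 0}}\z_J(\ba)\cup\z_K(\ba).
\end{equation}
The formula is then used to make a tensor algebra $\T(X)$, built from
the integer-valued polynomials in a set $X$, into the free binomial
$\cup_1$-dga on the cocycles $x\in X$; see
\cite[Theorems 7.2 and 8.12, Corollaries 7.6 and 8.15]{PS1}.
We prove the formula in Theorem \ref{thm:zeta}, and the statements
about $\T(X)$ in Theorems \ref{thm:T} and \ref{thm:free}.

One point in the statement requires care. In characteristic zero, the
proof of \eqref{eq:main} in \cite{PS1} takes place in $A\otimes\Q$, and
so establishes the equality modulo torsion, although no hypothesis on
$A^2$ is stated. This is harmless for integral cochains, but
Example \ref{ex:torsion} shows that the equality can fail in $A^2$
itself. We prove, with no hypothesis on $A^2$, that the difference of
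the two sides is annihilated by $I!=i_1!\cdots i_n!$. This gives
\eqref{eq:main} over $\Z_p$, in $A\otimes\Q$, and whenever $A^2$ is
torsion-free. By Example \ref{ex:sharp}, the factor $I!$ is best possible.

\subsection{Earlier proofs}
The original proof of \eqref{eq:main} differentiates the recursion
\begin{equation}
\label{eq:rec}
(k+1)\,\z_{k+1}(a)=\z_k(a)\cup_1 a-k\,\z_k(a).
\end{equation}
It consists of three inductions, each of which regroups sums of cup
products. The axioms for $\T(X)$ are then checked by embedding its
low-degree part in the cochain algebra of an auxiliary $2$-complex.

Porter and Suciu gave a quicker proof in \cite{PS2}, as an application
of the methods of that paper, which embed $\T(X)$ in the cochains of a
$\Delta$-set associated with a magma. That route presupposes the
cup-one structure on cochains, a basis for the integer-valued
polynomials, and the construction and injectivity of the embedding. To
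carry an identity from $\T(X)$ to an arbitrary $A$ one also needs a
criterion for a map to commute with differentials
(\cite[Theorem 7.5]{PS1}, \cite[Lemma 6.3]{PS2}), whose proof in
\cite{PS1} goes back to \eqref{eq:rec}.

\subsection{A chain rule}
Our proof clears denominators at the outset and works directly in $A$.
We show in Lemma \ref{lem:chain} that, for every polynomial $f$ with
integer coefficients and no constant term, $df(\ba)$ is obtained from
\begin{equation}
\label{eq:delta}
\delta f(\bx,\by)=f(\bx)+f(\by)-f(\bx+\by)
\end{equation}
by reading $g(\bx)h(\by)$ as $g(\ba)\cup h(\ba)$. This takes one
induction, with a three-line inductive step in which there are no sums
to regroup. For $f=I!\,\z_I$, Vandermonde's identity finishes the
proof. Neither $\T(X)$ nor any of the other prerequisites just listed
is involved. Independently of this, we define the differential of
$\T(X)$ by \eqref{eq:delta} and check its axioms directly, with no
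induction and no embedding.

Several ingredients have precedents. The case $f=x^k$ of the chain rule,
in the algebra $\T(\{x\})$, is noted in \cite[Example 9.2]{PS1} as a
variant of the proof of \eqref{eq:main}. Our point is that this easier
statement, written for all $f$, already implies \eqref{eq:main}. The
operator $\delta$ is the coboundary of group cohomology, and it enters
\cite{PS1,PS2} through the complexes mentioned above. Polynomial
cochains and the cobar construction on integer-valued polynomials are
studied by Ekedahl \cite{Ekedahl} and by Horel \cite[\S2]{Horel}, who
describes the coproduct by Vandermonde's identity. Finally, the
principle that the product of a bialgebra yields a cup-one product on
its cobar construction is due to Adams; see Kadeishvili
\cite{Kadeishvili}. Theorem \ref{thm:T} is a low-degree instance of it.

\section{Binomial cup-one algebras}
\label{sect:zeta}

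In this section we recall the definitions from \cite{PS1}, prove the
chain rule, and deduce the formula for $d\z_I(\ba)$.

\subsection{Definitions}
Let $(A,d)$ be a differential graded algebra over a commutative ring
$R$, with product $\cup$. Write $D^2(A)\subseteq A^2$ for the span of
the products $u\cup v$ with $u,v\in A^1$.

\begin{definition}
The dga $A$ is a \emph{$\cup_1$-dga} if it is equipped with bilinear
maps $\cup_1\colon A^q\times A^1\to A^q$ for $q=1,2$ and
$\circ\colon D^2(A)\times D^2(A)\to D^2(A)$ with the following
properties. The product $uv:=u\cup_1v$ on $A^1$ makes $R\oplus A^1$ a
commutative ring, and for $u,v,w,t\in A^1$,
\begin{align}
(u\cup v)\cup_1w&=(uw)\cup v+u\cup(vw),\label{eq:hirsch}\\
(u\cup v)\circ(w\cup t)&=(uw)\cup(vt),\label{eq:circ}\\
d(uv)&=-u\cup v-v\cup u+du\cup_1v+dv\cup_1u-du\circ dv,\label{eq:cupd}
\end{align}
where \eqref{eq:cupd} is required only when $du,dv\in D^2(A)$.
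A \emph{morphism} is a map of dgas that preserves the product $uv$ on $A^1$.
\end{definition}

Throughout, juxtaposition and polynomial expressions in elements of
$A^1$ refer to the ring $R\oplus A^1$. Let
$\z_k(x)=x(x-1)\cdots(x-k+1)/k!$, with $\z_0=1$. A commutative ring is
\emph{binomial} if it is torsion-free as an abelian group and is closed,
inside its rationalization, under all the maps $\z_k$.

\begin{definition}
A $\cup_1$-dga $A$ is \emph{binomial} if either $R$ and $R\oplus A^1$
are binomial rings, or $R=\Z_p$ and $u^p=u$ for all $u\in R\oplus A^1$.
\end{definition}

Since $u^p-u=u(u-1)\cdots(u-p+1)$ in characteristic $p$, the second
case is the notion called $\Z_p$-binomial in \cite{PS1}. Over $\Z_p$, we
use $\z_I(\bx)=\prod_k\z_{i_k}(x_k)$ only for multi-indices $I$ with all
entries less than $p$, so that $I!$ is a unit. In both cases
$\z_I(\ba)\in A^1$ when $I\ne0$ and all $a_i\in A^1$, because
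$I!\,\z_I$ has integer coefficients and no constant term.

\subsection{Differentiating integer polynomials}
Let $A$ be any $\cup_1$-dga, and fix cocycles $a_1,\dots,a_n\in A^1$.
Let $P\subset\Z[\bx]=\Z[x_1,\dots,x_n]$ consist of the polynomials
without constant term. Let $P_2\subset\Z[\bx,\by]$ be spanned by the
monomials $\bx^J\by^K$ with $J,K\ne0$. If $f\in P$, then the polynomial
$\delta f$ of \eqref{eq:delta} vanishes at $\bx=0$ and at $\by=0$, and
so lies in $P_2$.

Define an additive map $\la\;\ra\colon P_2\to D^2(A)$ on the monomial
basis by $\la\bx^J\by^K\ra=\ba^J\cup\ba^K$. For $g,h\in P$ and
$F\in P_2$, bilinearity and \eqref{eq:hirsch} give
\begin{equation}
\label{eq:dict}
\la g(\bx)h(\by)\ra=g(\ba)\cup h(\ba),\qquad
\la F\ra\cup_1a_i=\la(x_i+y_i)F\ra .
\end{equation}

\begin{lemma}[Chain rule]
\label{lem:chain}
For every $f\in P$, we have $df(\ba)=\la\delta f\ra$.
\end{lemma}

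\begin{proof}
Both sides are additive in $f$ and vanish for $f=x_i$. It is therefore
enough to pass from $f$ to $x_if$. If the claim holds for $f$, then
$df(\ba)\in D^2(A)$. Since $da_i=0$, equations \eqref{eq:cupd} and
\eqref{eq:dict} yield
\begin{align*}
d\bigl(f(\ba)\,a_i\bigr)
&=\la\delta f\ra\cup_1a_i-f(\ba)\cup a_i-a_i\cup f(\ba)\\
&=\la(x_i+y_i)\,\delta f-f(\bx)\,y_i-x_i\,f(\by)\ra\\
&=\la x_if(\bx)+y_if(\by)-(x_i+y_i)f(\bx+\by)\ra=\la\delta(x_if)\ra.
\qedhere
\end{align*}
\end{proof}

\subsection{Differentiating the binomial operations}
Comparing coefficients in $(1+t)^{x+y}=(1+t)^x(1+t)^y$ and multiplying
over the coordinates gives Vandermonde's identity,
$\z_I(\bx+\by)=\sum_{J+K=I}\z_J(\bx)\z_K(\by)$. For $I\ne 0$, it says
that the polynomials $f_I=I!\,\z_I\in P$ satisfy
\begin{equation}
\label{eq:vdm}
\delta f_I=-\sum_{\substack{J+K=I\\ J,K\ne0}}
\frac{I!}{J!\,K!}\,f_J(\bx)f_K(\by).
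\end{equation}
The coefficients $I!/(J!\,K!)$ are integers.

\begin{theorem}
\label{thm:zeta}
Let $A$ be a binomial $\cup_1$-dga over a binomial ring or over $\Z_p$,
and let $a_1,\dots,a_n\in Z^1(A)$. For every multi-index $I$ (with
entries less than $p$ in the second case),
\begin{equation}
\label{eq:exact}
I!\,\Bigl(d\z_I(\ba)+\sum_{\substack{J+K=I\\ J,K\ne0}}
\z_J(\ba)\cup\z_K(\ba)\Bigr)=0 .
\end{equation}
Hence \eqref{eq:main} holds over $\Z_p$. Over a binomial ring it holds
in $A^2\otimes\Q$, and it holds in $A^2$ if this group is torsion-free.
\end{theorem}

\begin{proof}
For $I=0$ the claim is $d1=0$. Otherwise, apply $\la\;\ra$ to
\eqref{eq:vdm}. By Lemma \ref{lem:chain}, the left side becomes
$I!\,d\z_I(\ba)$. By \eqref{eq:dict}, the summand indexed by $(J,K)$
becomes $I!\,\z_J(\ba)\cup\z_K(\ba)$.
\end{proof}

\section{Free cup-one algebras}
\label{sect:free}

In this section we construct the dga $\T(X)$ and establish its
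universal property. The ring $R$ is $\Z$ or $\Z_p$, tensor products are
over $R$, and $X$ is an arbitrary set. Multi-indices are now finitely
supported functions on $X$.

\subsection{The underlying graded algebra}
For $R=\Z$, let $B=B(X)$ be the ring
$\Int(\Z^X)=\{f\in\Q[X]: f(\Z^X)\subseteq\Z\}$. It is binomial, since
each $\z_k$ maps $\Z$ to $\Z$. We use the classical theorem of P\'olya
that the polynomials $\z_I$ form a $\Z$-basis of this ring; see
\cite[Lemma 2.2]{Elliott}.

For $R=\Z_p$, let $B=B(X)=\Z_p[X]/(x^p-x: x\in X)$. The Frobenius map
fixes the generators, so $u^p=u$ for all $u\in B$. The $\z_I$ with
entries less than $p$ form a basis, because they are obtained from the
basis of reduced monomials $\bx^I$ by a triangular change with diagonal
entries $1/I!$.

\begin{remark}
In \cite{PS1}, the mod $p$ ring is defined as the quotient $C$ of
$\Int(\Z^X)$ by $p$ and the elements $\z_k(x)$ with $k\ge p$. This is
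the same ring. Indeed, $x^p-x=p!\,\z_p(x)=0$ in $C$, and $C$ is spanned
by the $\z_I$ with entries less than $p$, so $B$ maps onto $C$. The
mod $p$ evaluations at the points of $\{0,\dots,p-1\}^X$ factor through
$C$ and detect every nonzero element of $B$, so the map is injective.
\end{remark}

In either case, let $\fm\subset B$ be the ideal of elements with zero
constant term. It has basis $\{\z_I\}_{I\ne0}$, and $B=R\oplus\fm$. Let
\[
\T=\T(X)=\bigoplus_{q\ge0}\fm^{\otimes q}
\]
be the tensor algebra, with $\cup=\otimes$. Let $\bx,\by,\bz$ be three
copies of the family of variables $X$. The ring map
$g\otimes h\mapsto g(\bx)h(\by)$ takes a basis to a basis, and so
identifies $B\otimes B$ with $B(X\sqcup X)$; the same holds for three
factors. We may thus write elements of $\T^2$ and $\T^3$ as polynomials
$F(\bx,\by)$ and $F(\bx,\by,\bz)$.

Put $\sigma g=g(\bx)+g(\by)$. For $f,g\in\T^1$ and $F,G\in\T^2$, the
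operations of \cite{PS1} are then ordinary products of polynomials:
\begin{equation}
\label{eq:ops}
f\cup_1g=fg,\qquad F\cup_1g=F\cdot\sigma g,\qquad F\circ G=FG .
\end{equation}
Identities \eqref{eq:hirsch} and \eqref{eq:circ} are immediate.

\subsection{The differential}
The substitution $f\mapsto f(\bx+\by)$ is a ring map $B\to B\otimes B$.
Over $\Z$ this is because it preserves integer-valued polynomials, and
over $\Z_p$ because $(x+y)^p=x^p+y^p$. Thus $\delta f$ is defined for
$f\in\fm$. Dividing \eqref{eq:vdm} by $I!$ gives
\begin{equation}
\label{eq:dT}
\delta\z_I=-\sum_{\substack{J+K=I\\ J,K\ne0}}\z_J\otimes\z_K
\qquad(I\ne0),
\end{equation}
so $\delta$ maps $\T^1$ to $\T^2$. Let $d$ be the unique extension of
$\delta$ to a degree one derivation of the tensor algebra $\T$.

\begin{theorem}
\label{thm:T}
For every set $X$, the pair $(\T(X),d)$ is a binomial $\cup_1$-dga over
$R$, and $dx=0$ for all $x\in X$.
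\end{theorem}

\begin{proof}
Clearly $\delta x=0$, and we have seen that $R\oplus\T^1=B$ satisfies
the binomial condition. It remains to check \eqref{eq:cupd} and $d^2=0$.

Since $f(\bx+\by)=\sigma f-\delta f$ is multiplicative in $f$, we have
\begin{align*}
\delta(fg)&=\sigma(fg)-(\sigma f-\delta f)(\sigma g-\delta g)\\
&=-f(\bx)g(\by)-g(\bx)f(\by)+\delta f\cdot\sigma g
+\delta g\cdot\sigma f-\delta f\cdot\delta g .
\end{align*}
By \eqref{eq:ops}, this is \eqref{eq:cupd}, term by term.

For $F=g(\bx)h(\by)$, and hence for all $F\in\T^2$, the Leibniz rule gives
\[
dF=\bigl(F(\by,\bz)+F(\bx,\by+\bz)\bigr)
-\bigl(F(\bx,\by)+F(\bx+\by,\bz)\bigr).
\]
When $F=\delta f$, both groups of terms equal
$f(\bx)+f(\by)+f(\bz)-f(\bx+\by+\bz)$. So the derivation $d^2$ vanishes
on $\T^1$, and therefore on $\T$.
\end{proof}

\subsection{The universal property}
Let $A$ be a binomial $\cup_1$-dga over $R$. The next lemma is the
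familiar freeness of $B$, cf.~\cite{Elliott}.

\begin{lemma}
\label{lem:extend}
Every map of sets $\ba\colon X\to A^1$ extends uniquely to a map of
graded $R$-algebras $\Phi\colon\T(X)\to A$ that preserves $\cup_1$ in
degree one. It satisfies $\Phi(\z_I)=\z_I(\ba)$.
\end{lemma}

\begin{proof}
As $\T$ is a tensor algebra, it suffices to treat the restriction of
$\Phi$ to $\fm$. Over $\Z_p$, existence and uniqueness follow from the
presentation of $B$. Over $\Z$, evaluation at $\ba$ is a ring map
$\Q[X]\to(\Z\oplus A^1)\otimes\Q$. It sends the basis elements $\z_I$ of
$\fm$ to $\z_I(\ba)\in A^1$, and so restricts to the required map. This
map is unique because $I!\,\Phi(\z_I)$ must equal $f_I(\ba)$ and $A^1$
is torsion-free.
\end{proof}

\begin{theorem}
\label{thm:free}
Let $A$ be a binomial $\cup_1$-dga over $R$, with $A^2$ torsion-free if
$R=\Z$. Restriction to $X$ is a bijection from the set of morphisms
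$(\T(X),d)\to(A,d)$ to the set of maps $X\to Z^1(A)$.
\end{theorem}

\begin{proof}
A morphism sends $X$ to cocycles and, by Lemma \ref{lem:extend}, is
determined by its restriction to $X$. Conversely, let $\Phi$ extend
$\ba\colon X\to Z^1(A)$. Theorem \ref{thm:zeta} and \eqref{eq:dT} give
$d\Phi(\z_I)=\Phi(d\z_I)$. Since the $\z_I$ generate $\T$, the Leibniz
rule gives $d\Phi=\Phi d$.
\end{proof}

Clearing denominators also removes the recursion \eqref{eq:rec} from
the proof of the criterion \cite[Theorems 7.5 and 8.14]{PS1}, in which
the generators need not be cocycles.

\begin{proposition}
\label{prop:criterion}
Let $A$ be as in Theorem \ref{thm:free}, and let $\Phi$ be as in
Lemma \ref{lem:extend}. Let $d'$ be any differential that makes
$\T(X)$, with the operations \eqref{eq:ops}, a $\cup_1$-dga. If
$d\Phi=\Phi d'$ on $X$, then $d\Phi=\Phi d'$ on $\T(X)$.
\end{proposition}

\begin{proof}
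The map $\Phi$ takes $\T^2=D^2(\T)$ into $D^2(A)$, and by
\eqref{eq:hirsch} and \eqref{eq:circ} it preserves all three operations
\eqref{eq:ops}. By \eqref{eq:cupd}, the subgroup
$\{u\in\T^1: d\Phi u=\Phi d'u\}$ is therefore closed under products. It
contains $X$, hence $I!\,\z_I$ for every $I\ne0$. Since $I!$ can be
cancelled in $A^2$, it contains every $\z_I$ with $I\neq 0$. The Leibniz
rule completes the proof.
\end{proof}

\section{Torsion in degree two}
\label{sect:torsion}

We conclude with two examples over $\Z$, which show that the results
above cannot be improved in the presence of torsion. The issue does not
arise for the integral cochain algebra of a space, which is torsion-free.

\begin{example}
\label{ex:torsion}
Let $A^0=\Z$, $A^1=\Q a$, $A^2=\Q/\Z$, and $A^q=0$ for $q>2$. Let all
cup products of elements of positive degree be zero, and let $\cup_1$
and $\circ$ be zero. Put $d(ra)=r+\Z$ for $r\in\Q$, and $d=0$ in the
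other degrees. Every term of \eqref{eq:hirsch}--\eqref{eq:cupd}
vanishes, so $A$ is a $\cup_1$-dga. It is binomial, because
$\Z\oplus\Q a$ is torsion-free and, as $a^2=0$,
\[
\z_k(m+ra)=\z_k(m)+r\,\z_k'(m)\,a\in\Z\oplus\Q a
\qquad(m\in\Z,\ r\in\Q).
\]
The element $a$ is a cocycle and $\z_2(a)=-a/2$. Hence
$d\z_2(a)=\tfrac12+\Z\ne0$, whereas $a\cup a=0$.

Thus \eqref{eq:main} fails in $A^2$, and no morphism $\T(\{x\})\to A$
sends $x$ to $a$. In particular, the hypothesis on $A^2$ cannot be
omitted from Theorem \ref{thm:free} or Proposition \ref{prop:criterion}.
\end{example}

\begin{example}
\label{ex:sharp}
Let $X=\{x_1,\dots,x_n\}$, so that $P\subset\fm$. Set
\[
A^0=\Z,\qquad A^1=\fm,\qquad A^2=\T^2\oplus(\fm/P),\qquad
A^q=0\ \text{ for } q>2 .
\]
Use the products of $\T/\T^{\ge3}$, and let $\cup_1$ vanish on
$(\fm/P)\times A^1$. Put $df=(\delta f,\,f+P)$ for $f\in\fm$, and $d=0$
in the other degrees. Then $D^2(A)=\T^2$, and $df\in D^2(A)$ exactly
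when $f\in P$. Since $P$ is closed under products, \eqref{eq:cupd}
follows from Theorem \ref{thm:T}. Hence $A$ is a binomial $\cup_1$-dga
in which the $x_i$ are cocycles.

For $\ba=\bx$ and $I\ne0$, the expression in parentheses in
\eqref{eq:exact} equals $(0,\,\z_I+P)$. The coefficient of $\bx^I$ in
$\z_I$ is $1/I!$, so this element has order exactly $I!$.
\end{example}

\end{document}
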